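\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\newtheorem{cnv}[ntn]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\qdeg}{qdeg}
\numberwithin{equation}{section}

\begin{document}

\title{Hypergeometric $b$-functions via Newton interpolation}
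\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichelt, Sevenheck and Walther used quasi-degrees to bound the roots
of the $b$-functions, along a coordinate hyperplane, of the
$A$-hypergeometric system $M_A(\beta)$ and of its Fourier transform.
We obtain each bound, for all $A$ and $\beta$, by expanding one
polynomial in falling factorials. A short additional argument shows
that the bounds are sharp in the sense expected by these authors. We
also give an elementary proof of their estimate at a generic point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Write $D$ for the complex Weyl algebra on
$x_0,\ldots,x_n,\del_0,\ldots,\del_n$, and put $\theta_j=x_j\del_j$.

\begin{dfn}[Compare \cite{Ka,RSW}]
Let $V^i\subseteq D$ be the span of the monomials $x^\bu\del^\bv$ with
$u_0-v_0\geq i$. For a left ideal $I$ of $D$, the polynomials $g$ with
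$g(\theta_0)\in I+V^1$ form an ideal of $\CC[s]$. Its monic generator
is the \emph{$b$-function of $D/I$ along $x_0=0$}.
\end{dfn}

This ideal is nonzero when $D/I$ is holonomic \cite{Ka}, as are
$A$-hypergeometric systems \cite[Thm.~3.9]{Ad} and their Fourier
transforms. For these two kinds of modules, the main results of
Reichelt, Sevenheck and Walther \cite[Thms.~2.5 and~3.4]{RSW} locate
the roots on the intersection of a line with the translated
quasi-degrees of a graded module; for the system itself, some integers
have to be added. Their proofs filter the graded module by shifted
face rings, attach a facet and an Euler operator to each factor,
descend through the filtration, and intersect the resulting bounds
over all choices of facets. In the second theorem the existence of
suitable facets requires a separate study of visible faces.

The aim of this note is to replace all these steps by one observation:
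if a polynomial in the $\theta_j$ vanishes at the exponents outside a
monomial ideal, then it is a combination of operators $x^\bu\del^\bu$
with $\del^\bu$ inside that ideal. Each bound follows by applying one
toric relation to each term. The complete argument consists of
Lemma~\ref{lem-newton} and the first paragraphs of the proofs of
Theorems~\ref{thm-fourier} and~\ref{thm-gkz}. A second lemma gives the
converse inclusions, which were conjectured in \cite[Rmk.~3.6]{RSW}
and of which we know no earlier proof.

The observation itself is not new. It is Newton interpolation, and it
is a form of the description of the distraction of a monomial ideal by
Saito, Sturmfels and Takayama \cite[Sec.~3.2]{SST}. These authors
studied $b$-functions along coordinate hyperplanes through integer
programming in \cite{SST99}, and they treat homogeneous $A$ with
generic $\beta$ in \cite{SST}. The closest precedent for our
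Section~\ref{sec-fourier} is the work of Mutsumi Saito on contiguity
operators \cite[Sec.~4]{Sa}. For homogeneous $A$ he distracts
essentially the monomial ideal that we use there, and decomposes the
result by standard pairs. For matrices with one more column than rows,
Cobo \cite{Co} describes the $b$-functions for all weights and
parameters. Our point is that interpolation alone, with no
decomposition and no Gr\"obner basis, proves the theorems of \cite{RSW}
in their full generality.

At the end we turn to the estimate \cite[Thm.~3.11]{RSW} for
restriction to a generic point. Its original proof uses conormal
varieties, the Cohen--Macaulay property of normal semigroup rings, and
Ehrhart polynomials. We use instead a single perturbation argument,
close in spirit to Borisov's degeneration to a triangulation
\cite{Bo}.

\section{Basic notions and two lemmas}

\begin{ntn}
As in \cite{RSW}, $A=(\ba_0,\ldots,\ba_n)$ is an integer
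$d\times(n+1)$ matrix with $\ZZ A=\ZZ^d$, and $\beta\in\CC^d$. A prime
indicates that the index $0$ is omitted, so that
$A'=(\ba_1,\ldots,\ba_n)$ and $\theta'=(\theta_1,\ldots,\theta_n)$. We
view $\NN^n$ as the set of $\bu\in\NN^{n+1}$ with $u_0=0$.
\end{ntn}

\subsection{Hypergeometric systems}

The toric ideal $I_A\subseteq\CC[\del]$ is spanned by the binomials
$\del^\bu-\del^\bv$ with $A\bu=A\bv$. Together with the $d$ entries of
$A\theta-\beta$ it generates a left ideal $H=H_A(\beta)$ of $D$, and
$M_A(\beta)=D/H$ is the \emph{$A$-hypergeometric system} of
\cite{GZK}. We write $\equiv$ for congruence modulo $H$. For $P\in D$
and any polynomial $f$ on $\CC^d$ we have
\begin{align}
P\,\del^\bu&\equiv P\,\del^\bv\qquad\text{if }A\bu=A\bv,
\label{eq-toric}\\
P\,f(A'\theta')&\equiv P\,f(\beta-\theta_0\ba_0).\label{eq-euler}
\end{align}
The second congruence holds because $\CC[\theta]$ is commutative and
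the two arguments of $f$ differ by $A\theta-\beta$.

\subsection{Quasi-degrees}

The ring $S_A=\CC[\del]/I_A=\CC[\NN A]$ and its subring
$S_{A'}=\CC[\NN A']$ are $\ZZ^d$-graded by $\deg(\del_j)=\ba_j$. For a
graded module $N$, let $\deg(N)$ be the set of degrees in which $N$ is
nonzero. Its Zariski closure in $\CC^d$ is the set $\qdeg(N)$ of
\emph{quasi-degrees}.

\subsection{Falling factorials}

Put $[s]_k=s(s-1)\cdots(s-k+1)$, with $[s]_0=1$, and for vectors put
$[\gamma]_\bu=\prod_j[\gamma_j]_{u_j}$. Then
\[
[\theta]_\bu=x^\bu\del^\bu .
\]
For $\bu,\bv\in\NN^r$, the number $[\bu]_\bv$ is nonzero exactly when
$\bv\le\bu$ in each component. We call $W\subseteq\NN^r$ an
\emph{upper set} if $W+\NN^r\subseteq W$.

\begin{lem}[Newton interpolation]\label{lem-newton}
Let $W\subseteq\NN^r$ be an upper set. A polynomial $g(z)$ in $r$
variables that vanishes on $\NN^r\smallsetminus W$ is a linear
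combination of the $[z]_\bu$ with $\bu\in W$.
\end{lem}

\begin{proof}
The $[z]_\bu$ form a basis of $\CC[z]$, so $g=\sum c_\bu[z]_\bu$.
Suppose that $c_\bu\ne0$ for some $\bu\notin W$, and take a minimal
such $\bu$. Every $\bv\le\bu$ is outside $W$ as well, so
$g(\bu)=c_\bu[\bu]_\bu\ne0$, a contradiction.
\end{proof}

\subsection{Detecting roots}

The next lemma plays no part in the upper bounds; it serves to show
that certain numbers are roots. The vector $\gamma$ in its proof is
modeled on the fake exponents of \cite{SST}.

\begin{lem}\label{lem-form}
Let $W\subseteq\NN^n$ be an upper set, and let $\eps\in\CC$ be such
that $\beta-\eps\ba_0$ is in the Zariski closure of
$A'(\NN^n\smallsetminus W)$. Then there is a linear form $\phi$ on $D$
with the following properties:
\begin{enumerate}
\item $\phi(H)=0$, and $\phi(g(\theta_0))=g(\eps)$ for all
  $g\in\CC[s]$;
\item $\phi(x^\bu\del^\bv)=0$ whenever $A\bu\ne A\bv$, or $\bu'\in W$,
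  or $[\eps]_{u_0}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The common zero set $Z\subseteq\CC^n$ of the $[z]_\bu$, $\bu\in W$,
contains $\NN^n\smallsetminus W$. It is cut out by finitely many
products of polynomials of degree one, so it is a finite union of
affine subspaces. Hence $A'Z$ is closed, and
$\beta-\eps\ba_0=A'\gamma'$ for some $\gamma'\in Z$. Put
$\gamma=(\eps,\gamma')$, so that $A\gamma=\beta$, and define
\[
\phi(x^\bu\del^\bv)=
\begin{cases}[\gamma]_\bu&\text{if }A\bu=A\bv,\\
0&\text{otherwise.}\end{cases}
\]
Property (2) is clear. Since $\phi([\theta]_\bu)=[\gamma]_\bu$, the
restriction of $\phi$ to $\CC[\theta]$ is evaluation at $\gamma$. Since
$\phi(x^\bu\del^\bv)$ depends on $\bv$ only through $A\bv$, we have
$\phi(DI_A)=0$. Finally, with $\be_j$ the unit vectors,
\[
x^\bu\del^\bv(A\theta-\beta)
=\sum_j\ba_j\,x^{\bu+\be_j}\del^{\bv+\be_j}
+(A\bv-\beta)\,x^\bu\del^\bv .
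\]
If $A\bu\ne A\bv$, then $\phi$ kills each term on the right. Otherwise
it takes the right side to
$[\gamma]_\bu\bigl(A(\gamma-\bu)+A\bv-\beta\bigr)=0$.
\end{proof}

\section{Roots for the Fourier transform}\label{sec-fourier}

\begin{cnv}
The columns of $A$ may be renumbered freely, so in both hyperplane
theorems we consider only the coordinate of index $0$.
\end{cnv}

\begin{ntn}
Let $y_j$ be the dual coordinates and $\delta_j=\del/\del y_j$. The
module $\calF^{-1}(M_A(\beta))$ arises from $M_A(\beta)$ by the
substitution $\del_j\mapsto y_j$, $x_j\mapsto-\delta_j$. (Using $\calF$
instead only changes the sign of $y$.) Following \cite{RSW}, we write
its $b$-function $\tilde b$ along $y_0=0$ in the argument
$-\delta_0y_0$, the image of $\theta_0$. Undoing the substitution, we
see that $\tilde b$ generates the ideal of all $g\in\CC[s]$ with
\[
g(\theta_0)\in H+\tilde V^1,\qquad\text{where}\quad
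\tilde V^1=\operatorname{span}\{x^\bu\del^\bv\mid v_0>u_0\}.
\]
\end{ntn}

The whole argument is visible in a small case.

\begin{exa}
For $A=(3,4,5)$ the degrees of $S_A/\del_0S_A$ are $0,4,5$, the zeros
of $f(z)=z(z-4)(z-5)$. Thus $f(4\theta_1+5\theta_2)$ vanishes at
$(0,0)$, $(1,0)$ and $(0,1)$, and its expansion begins in order two:
\[
f(4\theta_1+5\theta_2)=48x_1^2\del_1^2+180x_1x_2\del_1\del_2
+150x_2^2\del_2^2+(\text{terms of order three}).
\]
The relations $\del_1^2\equiv\del_0\del_2$,
$\del_1\del_2\equiv\del_0^3$ and $\del_2^2\equiv\del_0^2\del_1$ move
every term into $\tilde V^1$. By \eqref{eq-euler}, $\tilde b(s)$
divides $f(\beta-3s)$.
\end{exa}

The ``only if'' part of the following statement is
\cite[Thm.~2.5]{RSW}.

\begin{thm}\label{thm-fourier}
Let $N=S_A/\del_0S_A$. For every polynomial $f$ that vanishes on
$\deg(N)$, the $b$-function $\tilde b(s)$ divides $f(\beta-s\ba_0)$. A
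number $\eps$ is a root of $\tilde b$ if and only if
$\eps\ba_0\in\beta-\qdeg(N)$.
\end{thm}

\begin{proof}
Consider the upper set $W=\{\bu\in\NN^n\mid A'\bu\in\ba_0+\NN A\}$. We
have $\deg(N)=\NN A\smallsetminus(\ba_0+\NN A)
=A'(\NN^n\smallsetminus W)$. So by Lemma~\ref{lem-newton},
$f(A'\theta')$ is a linear combination of the $x^\bu\del^\bu$ with
$\bu\in W$. For such $\bu$ there is $\bv$ with $A\bv=A\bu$ and
$v_0>0=u_0$, whence $x^\bu\del^\bu\equiv x^\bu\del^\bv\in\tilde V^1$.
By \eqref{eq-euler} we get $f(\beta-\theta_0\ba_0)\in H+\tilde V^1$,
which is the divisibility. If $\tilde b(\eps)=0$, then every $f$
vanishing on $\deg(N)$ therefore vanishes at $\beta-\eps\ba_0$; that
is, $\beta-\eps\ba_0\in\qdeg(N)$.

Conversely, let $\beta-\eps\ba_0\in\qdeg(N)$ and take $\phi$ from
Lemma~\ref{lem-form}. If $A\bu=A\bv$ and $v_0>u_0$, then
$A'\bu'=(v_0-u_0)\ba_0+A'\bv'$, so $\bu'\in W$. Hence $\phi$ kills
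$H+\tilde V^1$, and $\tilde b(\eps)=\phi(\tilde b(\theta_0))=0$.
\end{proof}

\section{Roots for the hypergeometric system}

\subsection{Along a coordinate hyperplane}

Let $b$ be the $b$-function of $M_A(\beta)$ along $x_0=0$. The toric
relations must now remove powers of $\del_0$ rather than create them.
A factor $[\theta_0]_k=x_0^k\del_0^k$ supplies the powers to be
removed.

\begin{ntn}
For $i\geq1$ let $J_i$ be the ideal of $S_{A'}$ spanned by the
monomials $m$ with $\del_0^im\in S_{A'}$, and let
$J=\sum_{i\geq1}J_i$. These are the ideals $\overline J_{A,0;i}$ and
$\overline J_{A,0}$ of \cite{RSW}. As $S_{A'}$ is Noetherian,
$J=J_1+\cdots+J_k$ for large $k$. For any $k\geq0$ put
$N_k=S_{A'}/(J_1+\cdots+J_k)$ and
\[
W_k=\{\bu\in\NN^n\mid A'\bu+i\ba_0\in\NN A'
\text{ for some }1\le i\le k\}.
\]
Then $W_k$ is an upper set and
$\deg(N_k)=A'(\NN^n\smallsetminus W_k)$.
\end{ntn}

The next theorem contains \cite[Thm.~3.4]{RSW}.

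\begin{thm}\label{thm-gkz}
For every $k\geq0$ and every polynomial $f$ that vanishes on
$\deg(N_k)$,
\begin{equation}\label{eq-div}
b(s)\quad\text{divides}\quad [s]_k\cdot f(\beta-s\ba_0).
\end{equation}
In particular, if $J=J_1+\cdots+J_k$, then each root $\eps$ of $b$ lies
in $\{0,\ldots,k-1\}$ or satisfies
\begin{equation}\label{eq-root}
\eps\ba_0\in\beta-\qdeg(S_{A'}/J).
\end{equation}
Conversely, every solution of \eqref{eq-root} is a root. Moreover:
\begin{enumerate}
\item if $\dim S_{A'}=\dim S_A-1$, then $b(s)=s-\eps$, where
  $\eps\ba_0$ is the point in which $\CC\ba_0$ meets
  $\beta-\qdeg(S_{A'})$;
\item if $\ba_0\in\RR_{\geq0}A'$, then $b(s)$ divides $[s]_k$, where
  $k$ is the least positive integer with $k\ba_0\in\NN A'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem-newton}, $f(A'\theta')$ is a linear combination of
the $x^\bu\del^\bu$ with $\bu\in W_k$. For such $\bu$ write
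$A'\bu+i\ba_0=A'\bv$ with $\bv\in\NN^n$ and $1\le i\le k$. Then
\[
[\theta_0]_k\,x^\bu\del^\bu
=x_0^kx^\bu\del_0^k\del^\bu
\equiv x_0^kx^\bu\del_0^{k-i}\del^\bv\in V^1
\]
by \eqref{eq-toric}, and \eqref{eq-div} follows from \eqref{eq-euler}.
If $\eps$ is a root of $b$ outside $\{0,\ldots,k-1\}$, then all these
$f$ vanish at $\beta-\eps\ba_0$, which thus lies in $\qdeg(N_k)$.

For the converse, take $\phi$ from Lemma~\ref{lem-form} with
$W=\bigcup_kW_k$. We have
\begin{equation}\label{eq-imp}
A\bu=A\bv\ \text{ and }\ u_0>v_0
\quad\Longrightarrow\quad \bu'\in W_{u_0},
\end{equation}
since then $A'\bu'+(u_0-v_0)\ba_0=A'\bv'$. So $\phi$ kills $H+V^1$,
and $b(\eps)=\phi(b(\theta_0))=0$.

In case (1), let $L$ be the linear form that is $0$ on the columns of
$A'$ and $1$ on $\ba_0$. Here $J=0$ and $\qdeg(S_{A'})=\ker L$. Thus
\eqref{eq-root} has the unique solution $\eps=L(\beta)$, which is a
root, and \eqref{eq-div} with $k=0$ and $f=L$ shows that $b(s)$ divides
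$s-\eps$. In case (2) we have $1\in J_k$, so $N_k=0$ and we may take
$f=1$.
\end{proof}

One can also tell which of the additional integers occur, so that the
root set of $b$ is completely determined.

\begin{cor}\label{cor-int}
An integer $m\geq0$ is a root of $b$ if and only if
$m\ba_0\in\beta-\qdeg(N_m)$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq-div} with $k=m$, because $[m]_m\ne0$.
For sufficiency, apply Lemma~\ref{lem-form} with $W=W_m$ and $\eps=m$.
In the situation of \eqref{eq-imp}, either $u_0\le m$ and
$\bu'\in W_m$, or $[m]_{u_0}=0$. So again $\phi$ kills $H+V^1$.
\end{proof}

\begin{exa}
Take $A=\begin{pmatrix}3&-1&0\\1&1&1\end{pmatrix}$, the matrix of
\cite[Ex.~3.5]{RSW} with its columns reordered. The toric ideal is
generated by $\del_0\del_1^3-\del_2^4$, and $J=J_1=(\del_1^3)$. The set
$\qdeg(N_1)$ is given by $z_1(z_1+1)(z_1+2)=0$, while
$\qdeg(N_0)=\CC^2$. For every $\beta$, the roots of $b$ are therefore
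exactly $0$, $\beta_1/3$, $(\beta_1+1)/3$ and $(\beta_1+2)/3$.
\end{exa}

\subsection{At a generic point}

From now on $S_A$ is standard graded: there is a linear form $h$ with
$h(\ba_j)=1$ for all $j$. The word ``degree'' refers to $h$.

\begin{dfn}
For $p\in\CC^{n+1}$ let $\theta_p=\sum_j(x_j+p_j)\del_j$, and let
$V_p^i$ be the span of the $(x+p)^\bu\del^\bv$ with
$|\bu|-|\bv|\geq i$. The \emph{$b$-function $b_p$ of $M_A(\beta)$ at
the point $x+p=0$} is the monic generator of the ideal of all
$g\in\CC[s]$ with $g(\theta_p)\in H+V^1_p$.
\end{dfn}

Let $\ell$ be the sequence of linear forms
$\ell_i=\sum_ja_{i,j}p_j\del_j$, $1\le i\le d$. We put
$C=\RR_{\geq0}A$ and work first in the normalization
$\overline S_A=\CC[C\cap\ZZ^d]$. Its monomials are written $t^\bc$, so
that $\del_j=t^{\ba_j}$.

\begin{lem}\label{lem-generic}
For generic $p$, the ideal $\ell\,\overline S_A$ contains all monomials
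of degree $d$.
\end{lem}

\begin{proof}
The claim is that a linear map
$(\overline S_A)_{d-1}^{\oplus d}\to(\overline S_A)_d$, which depends
linearly on $p$, is onto. This condition is Zariski open, so it is
enough to find one such $p$.

Let $T$ be the finite set of $\bc\in C\cap\ZZ^d$ with $h(\bc)=d$. Fix
$w\in\RR^{n+1}$ with entries linearly independent over $\QQ$. Describe
$C$ by finitely many inequalities $F\geq0$ with $F$ an integral linear
form. Choose $\eta$ in the interior of $C$ such that all $F(\eta)<1$,
and such that no $\bc+\eta$ with $\bc\in T$ is in the span of $d-1$
columns of $A$. For $\bc\in T$ let $\psi(\bc)$ be the minimum of
$w\cdot\lambda$ on the nonempty polytope
\[
\Lambda_\bc=\{\lambda\in\RR^{n+1}_{\geq0}\mid A\lambda=\bc+\eta\}.
\]
The columns in the support of a minimizer are linearly independent.
Otherwise they would satisfy a nonzero integral relation $\bv$, and as
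$w\cdot\bv\ne0$, a small step along $\bv$ or $-\bv$ would lower the
minimum. By the choice of $\eta$, these columns form a basis of
$\RR^d$.

Fix $\bc\in T$ and a minimizer $\lambda\in\Lambda_\bc$, with support
$\sigma$. Its $d$ nonzero entries have sum $d+h(\eta)>d$, so
$\lambda_j>1$ for some $j$. Then $\bc-\ba_j+\eta\in C$. The integers
$F(\bc-\ba_j)$ thus exceed $-1$, and so $\bc-\ba_j\in C$. For
$i\notin\sigma$ put $\bc_i=\bc-\ba_j+\ba_i\in T$. The point
$\lambda-\be_j+\be_i$ of $\Lambda_{\bc_i}$ has $d+1$ nonzero entries and
is therefore not a minimizer, which means that
\[
\kappa_i:=\psi(\bc)-w_j+w_i-\psi(\bc_i)>0 .
\]

Now take $p_i=\rho^{w_i}$ with $\rho>0$, and use the basis
$m_\bc=\rho^{\psi(\bc)}t^\bc$, $\bc\in T$, of $(\overline S_A)_d$. Let
$L$ be the linear form that is $1$ on $\ba_j$ and $0$ on the other
columns indexed by $\sigma$. Then $\sum_iL(\ba_i)p_i\del_i$ is a linear
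combination of $\ell_1,\ldots,\ell_d$. Multiplying it by
$\rho^{\psi(\bc)-w_j}t^{\bc-\ba_j}$ gives
\[
m_\bc+\sum_{i\notin\sigma}L(\ba_i)\,\rho^{\kappa_i}\,m_{\bc_i}
\in\ell\,\overline S_A .
\]
We have one such element for each $\bc\in T$. Their coefficient matrix
tends to the identity as $\rho\to0$, so for small $\rho$ they span
$(\overline S_A)_d$.
\end{proof}

We can now prove \cite[Thm.~3.11]{RSW}.

\begin{thm}\label{thm-point}
Suppose that $S_A$ is standard graded and $p$ is generic. Then
$S_A/\ell S_A$ has finite dimension over $\CC$. If its top degree is
less than $k$, then $b_p(s)$ divides $[s]_k$. For normal $S_A$ this
holds with $k=d$.
\end{thm}

\begin{proof}
Since $\overline S_A$ is integral over $S_A$, every prime of $S_A$
containing $\ell$ lies under a prime of $\overline S_A$. By
Lemma~\ref{lem-generic} it therefore contains all $\del_j$. So
$S_A/\ell S_A$ has finite dimension. If $S_A=\overline S_A$, then the
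lemma shows that its top degree is less than $d$.

As a polynomial in the $(x_j+p_j)\del_j$, the operator $[\theta_p]_k$
vanishes at all $\bu\in\NN^{n+1}$ with $|\bu|<k$. By
Lemma~\ref{lem-newton} it is a linear combination of the
$(x+p)^\bu\del^\bu$ with $|\bu|\geq k$. For such $\bu$ we have
$\del^\bu-\sum_ig_i\ell_i\in I_A$ with forms $g_i\in\CC[\del]$ of degree
$|\bu|-1$. The Euler relations give
$\ell_i\equiv\sum_ja_{i,j}(x_j+p_j)\del_j-\beta_i\in V^0_p$, and
$(x+p)^\bu g_i\in V^1_p$. Hence $(x+p)^\bu\del^\bu\in H+V^1_p$.
\end{proof}

\begin{rmk}
The statement of \cite[Thm.~3.11]{RSW} calls the top degree $k$,
whereas the argument preceding it has $k-1$. We have followed the
argument, and this is necessary. For $A=(1)$ the top degree is $0$, and
yet $b_p\ne1$ because the solution $x^\beta$ does not vanish at $-p$.
\end{rmk}

\end{document}
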